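\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Self-sustained flutter without linear instability\\ in a nonlinear fish-bone model for suspension bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the fish-bone model of Falocchi and Webster for a suspension bridge with nonlinear cables in a steady wind. Those authors constructed a global attractor, but did not decide whether the wind can sustain an oscillation. We prove that it can, although the rest state is exponentially stable at every wind speed. Near any nondegenerate coincidence of a vertical and a torsional frequency, and for suitable light damping, the full system of partial differential equations has an exponentially attracting, predominantly torsional periodic orbit above an explicit critical speed. Such flutter occurs for an open and dense set of structures. Under a convexity condition we also find an explicit speed below which every solution decays, and we show that this speed is asymptotically sharp. The proof rests on an estimate for the linearization about an oscillation which controls infinitely many weakly damped modes with no Diophantine condition.
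\end{abstract}

\section{Introduction}

This paper concerns the question that motivates aeroelastic models of bridges: can a steady wind keep the deck oscillating forever, and at what speed does this begin? We address it for the model of Falocchi and Webster \cite{FW}, which couples the vertical and torsional motions of the deck through two cables and includes a piston-theoretic wind load.

In \cite{FW} the model is shown to be well posed and, under a restriction on the parameters, to have a smooth finite-dimensional global attractor. Simulations there display growth of a torsional mode. The theorems of \cite{FW}, however, leave open the possibility that the attractor is a single point. For a related hinged-free plate, Bonheure, Gazzola, Lasiecka and Webster \cite{BGLW} proved convergence to equilibrium for weak winds, and obtained a non-trivial attractor from multiple \emph{stationary} solutions; see \cite{LRR} for attractors under nonlinear damping. A different line of work attributes torsional instability to energy transfer in the isolated structure \cite{AG,BG,Fa,MP}. It relies on modal truncation or on numerics.

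The classical route to flutter is a Hopf bifurcation from the equilibrium \cite{HM}. This route is closed here, since the rest state never loses stability. The closest precedent known to us is due to Kolesov, Mishchenko and Rozov \cite{KMR08}. For lightly damped flutter systems of \emph{ordinary} differential equations near resonances, they found attractors that coexist with a stable zero solution. Stable cycles of other weakly damped hyperbolic problems are constructed in \cite{KMR00}. To our knowledge, no non-stationary end behavior has been established for the model of \cite{FW}. We construct attracting periodic orbits of the full system and locate their onset.

\subsection{Modeling discussion}

Let $I=(0,\pi)$ and fix the half-width $\ell>0$ of the deck. The vertical displacement $w(x,t)$ and the angle $\theta(x,t)$ satisfy
\begin{equation}\label{sys}
\begin{cases}
w_{tt}+\mu w_t+w_{xxxx}+\big(P-S\int_Iw_x^2\big)w_{xx}+\big(h(w+\ell\theta)+h(w-\ell\theta)\big)_x=g-\beta\Upsilon\theta_t-\beta\U\theta,\\[1mm]
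\frac{\ell^2}{3}\theta_{tt}+\zeta\theta_t+\epsilon\theta_{xxxx}-\kappa\theta_{xx}+\ell\big(h(w+\ell\theta)-h(w-\ell\theta)\big)_x=0,\\[1mm]
w=w_{xx}=\theta=\theta_{xx}=0\quad\text{at }x=0,\pi .
\end{cases}
\end{equation}
The cable force $h$, defined in Section \ref{s:cable}, depends on the curvature $a$, the axial stiffness $b$ and the tension $c$ of the cables. As in \cite[Section 4.2]{FW}, the dead load is the one that the cables carry at rest, $g=2ac$. We call
\[
\p=(\epsilon,\kappa,P,S,a,b,c)\in\mathcal S:=\{\epsilon,a,b,c>0,\ \ \kappa,S\ge0,\ \ 0\le P<1\}
\]
a \emph{structure}. Here $\epsilon,\kappa$ are the warping and torsional stiffnesses, $P$ is the prestress and $S$ measures the stretching of the deck. The other parameters are the dampings $\mu,\zeta>0$, the aerodynamic coefficient $\beta\in(0,\mu]$, the chordwise position $\Upsilon\in[-\ell,\ell]$ and the wind speed $\U\in\R$.

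Section \ref{s:pre} contains preliminaries and Section \ref{s:res} the results. The modal equations are analyzed in Section \ref{s:modal}, and the theorems are proved in Section \ref{s:proofs}. Two standard facts on periodic orbits are recalled in the Appendix.

\section{Preliminaries}\label{s:pre}

\subsection{Function spaces}
For scalar functions, $\|v\|_i$ is the $L^2(I)$ norm of $\partial_x^iv$ and $(\cdot,\cdot)_i$ is the corresponding product. We set $e_n=\sqrt{2/\pi}\sin nx$ and
\[
H=L^2(I)^2,\qquad V=(H^2\cap H^1_0)(I)^2,\qquad Y=V\times H.
\]
The norm and product of $H$, and of its complexification, are $\|\cdot\|$ and $(\cdot,\cdot)$. The letters $C,c_0$ denote positive constants which may change from line to line.

\subsection{The cable nonlinearity}\label{s:cable}
The cables at rest have slope $s_x=a(\pi/2-x)$. Put $\Xi(v)=\sqrt{1+(v_x+s_x)^2}$, $\mathcal L(v)=\int_I\Xi(v)$, $\xi_0=\Xi(0)$ and $\mathcal L_0=\mathcal L(0)$. The force and the energy of one cable are
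\[
h(v)=-\big[b(\mathcal L(v)-\mathcal L_0)+c\xi_0\big]\frac{v_x+s_x}{\Xi(v)},\qquad
\Pi(v)=\frac b2(\mathcal L(v)-\mathcal L_0)^2+c\int_I\xi_0(\Xi(v)-\xi_0).
\]
The $L^2$ gradient of $\Pi$ is $(h(v))_x$, which equals $ac$ at $v=0$. Since $\mathcal L\ge\pi$ and $\Xi,\xi_0\ge1$,
\begin{equation}\label{hess}
\Pi''(v)[\varphi,\varphi]=b\big(\mathcal L'(v)\varphi\big)^2+\int_I\frac{b(\mathcal L(v)-\mathcal L_0)+c\xi_0}{\Xi(v)^3}\varphi_x^2\ \ge\ -c_*\|\varphi\|_1^2,
\end{equation}
where $c_*:=\max\{0,\,b(\mathcal L_0-\pi)-c\}$. The operator $Q=\Pi''(0)$ satisfies
\begin{equation}\label{Q}
0\le(Q\varphi,\varphi)_0=ba^2(\xi_0^{-3},\varphi)_0^2+c\int_I\xi_0^{-2}\varphi_x^2\le C\|\varphi\|_1^2 .
\end{equation}

\subsection{Well-posedness and natural frequencies}
Set $\vartheta=\ell\theta/\sqrt3$, $u=(w,\vartheta)$ and
\[
(\hat\epsilon,\hat\kappa,\hat\zeta)=\frac3{\ell^2}(\epsilon,\kappa,\zeta),\qquad
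(\hat\gamma,\hat\eta)=\frac{\sqrt3\beta}{\ell}(\Upsilon,\U),\qquad
D=\begin{pmatrix}\mu&\hat\gamma\\0&\hat\zeta\end{pmatrix},\quad
B=\begin{pmatrix}0&\hat\eta\\0&0\end{pmatrix}.
\]
Then \eqref{sys} reads
\begin{equation}\label{abs}
u_{tt}+Du_t+Bu+\nabla\mathcal V(u)=0,
\end{equation}
where
\[
\mathcal V(u)=\tfrac12\|w\|_2^2-\tfrac P2\|w\|_1^2+\tfrac S4\|w\|_1^4+\tfrac{\hat\epsilon}2\|\vartheta\|_2^2+\tfrac{\hat\kappa}2\|\vartheta\|_1^2+\Pi(w+\sqrt3\vartheta)+\Pi(w-\sqrt3\vartheta)-(g,w)_0 .
\]
The functional $\mathcal V$ is even in $\vartheta$, and $\mathcal V(0)=0$, $\nabla\mathcal V(0)=0$. We write $\nabla\mathcal V(u)=Lu+N(u)$, with $N(0)=0$, $N'(0)=0$ and
\[
L=\operatorname{diag}(L_w,L_\theta),\qquad L_w=\partial_x^4+P\partial_x^2+2Q,\qquad L_\theta=\hat\epsilon\partial_x^4-\hat\kappa\partial_x^2+6Q .
\]
Under the hinged conditions, $L$ is positive and self-adjoint, with compact resolvent and form domain $V$.

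Because $H^1(I)$ is an algebra, $N:V\to H$ is smooth, and each of its derivatives is bounded on bounded sets. Moreover $N'(u)$ is symmetric and $\mathcal V(u)\ge c_0\|u\|_V^2-C$. Semilinear theory and the energy identity therefore give a global semiflow $S_t$ on $Y$, smooth in the initial data; compare \cite[Theorem 2.2]{FW}. A \emph{stable limit cycle} is a non-constant periodic orbit $\mathcal C\subset Y$ such that $\operatorname{dist}(S_t\mathsf y,\mathcal C)\le Ce^{-c_0t}\operatorname{dist}(\mathsf y,\mathcal C)$ for all $\mathsf y$ near $\mathcal C$ and all $t\ge0$.

The vertical and torsional \emph{frequencies} $\omega^w_n,\omega_n^\theta$ are the square roots of the eigenvalues of $L_w,L_\theta$, in increasing order. They are continuous in $\p$. By \eqref{Q} and the min-max principle,
\begin{equation}\label{weyl}
(\omega_n^w)^2=n^4+O(n^2),\qquad(\omega_n^\theta)^2=\hat\epsilon n^4+O(n^2),
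\end{equation}
locally uniformly in the parameters, down to $b=c=0$.

\subsection{Resonant structures}\label{s:K}
A structure is \emph{resonant} if $\omega_j^w=\omega_k^\theta=:\omega$ for some $j,k$, each of the two frequencies being simple in its own family. Let $\psi,\phi$ be corresponding real normalized eigenfunctions. Let $\nu_1,\nu_2,\dots$ list all the other frequencies, with multiplicity.

Denote by $\mathcal V_i$ the term of degree $i$ in the Taylor expansion of $\mathcal V$ at $0$. Let $N_i$ be the symmetric $i$-linear map with $N_i(u,\dots,u)=\nabla\mathcal V_{i+1}(u)$. Let $\mathcal K$ be the four-dimensional real space of functions
\begin{equation}\label{v0}
v_0(\tau)=\big(\Re(We^{i\tau})\psi,\ \Re(\Theta e^{i\tau})\phi\big),\qquad W,\Theta\in\mathbb C .
\end{equation}
If $2\omega$ is not a frequency, the equation $(L+\omega^2\partial_\tau^2)v_1=-N_2(v_0,v_0)$ has a unique solution made of the harmonics $0,\pm2$. Define
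\[
\mathcal H(W,\Theta)=\frac1{\pi\omega}\int_0^{2\pi}\Big[\mathcal V_4(v_0)+\tfrac12\big(N_2(v_0,v_0),v_1\big)\Big]d\tau .
\]
This real quartic form is invariant under time shifts, time reversal and $\Theta\mapsto-\Theta$. Hence
\begin{equation}\label{H}
\mathcal H=\tfrac12A_{11}|W|^4+A_{12}|W|^2|\Theta|^2+\tfrac12A_{22}|\Theta|^4+K(\Re W\overline\Theta)^2 .
\end{equation}
The part of $\mathcal V_4$ that is quadratic in both $w$ and $\vartheta$ is $\frac32\Pi^{(4)}(0)[w,w,\vartheta,\vartheta]$. The mean of $\Re(We^{i\tau})^2\Re(\Theta e^{i\tau})^2$ is $\frac18|W|^2|\Theta|^2+\frac14(\Re W\overline\Theta)^2$. Thus
\begin{equation}\label{K}
K=\frac3{4\omega}\Pi^{(4)}(0)[\psi,\psi,\phi,\phi]+\text{terms quadratic in }\Pi'''(0).
\end{equation}

\begin{definition}
A resonant structure is \emph{nondegenerate} if
\begin{itemize}
\item[\rm(N1)] $2\nu_m\notin\omega\Z$ for all $m$, and $\nu_m\pm\nu_{m'}\notin\omega\Z$ for all $m\ne m'$;
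\item[\rm(N2)] $\alpha:=(\psi,\phi)_0\neq0$;
\item[\rm(N3)] $K\ne0$.
\end{itemize}
\end{definition}
Condition (N2) says that the wind couples the two modes, and (N3) that the cables exchange energy between them. We show in Section \ref{s:gen} that nondegenerate resonant structures are dense in $\mathcal S$.

\section{Results and discussion}\label{s:res}

\subsection{Statement of the main results and context}
We begin with what the wind cannot do.

\begin{proposition}\label{p:lin}
For every structure, all $\mu,\zeta>0$ and every wind speed, the rest state $w=\theta=0$ is locally exponentially stable.
\end{proposition}

The next result is global. It uses the convexity condition
\begin{equation}\label{cvx}
P+2c_*<1,\qquad\omega_*^2:=\frac{3(\epsilon+\kappa)}{\ell^2}-6c_*>0 .
\end{equation}
This holds in particular if $c\ge b(\mathcal L_0-\pi)$, in which case the cables are never in compression.

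\begin{theorem}[No flutter below $\U_*$]\label{t:low}
Assume \eqref{cvx}. At every wind speed, the rest state is the only equilibrium. If $\beta^2\Upsilon^2<4\mu\zeta$ and
\[
|\U|<\U_*:=\frac{\omega_*}{\beta}\sqrt{4\mu\zeta-\beta^2\Upsilon^2},
\]
then the energy $\mathcal E=\frac12\|u_t\|^2+\mathcal V(u)\ge c_0\|(u,u_t)\|_Y^2$ of every solution satisfies $\mathcal E(t)\le Ce^{-c_0t}\mathcal E(0)$. The constants do not depend on the solution.
\end{theorem}

Our main theorem does not require \eqref{cvx}. Fix a nondegenerate resonant structure $\p_0$, with data $j,k,\omega,\alpha$. For structures $\p$ near $\p_0$, define the critical speed and four dimensionless numbers by
\begin{equation}\label{scaled}
\U_c=\frac{2\omega\sqrt{\mu\zeta}}{\beta|\alpha|},\qquad
\chi=\frac{|\U|}{\U_c},\quad
\Delta=\frac{2\big(\omega_j^w(\p)-\omega_k^\theta(\p)\big)}{\mu},\quad
z=\frac{3\zeta}{\ell^2\mu},\quad
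\Gamma=\frac{\beta\Upsilon}{\sqrt{\mu\zeta}} .
\end{equation}

\begin{theorem}[Stable flutter above $\U_c$]\label{t:main}
Let $1<\chi_1<\chi_2<\infty$. There are a compact interval $J\subset\R\setminus\{0\}$ of positive length and numbers $z_0,\Gamma_0\in(0,1)$ with the following property. For each $z_1\in(0,z_0)$ there is a neighborhood $\mathcal O$ of $\p_0$ in $\mathcal S$ such that \eqref{sys} has a stable limit cycle whenever
\begin{equation}\label{range}
\p\in\mathcal O,\qquad\Delta\in J,\qquad z_1\le z\le z_0,\qquad|\Gamma|\le\Gamma_0,\qquad\chi_1\,\U_c\le|\U|\le\chi_2\,\U_c .
\end{equation}
Suppose in addition that $\p\to\p_0$, that $(\Delta,z,\Gamma,\chi)$ converges and that $\U$ has a fixed sign. Then $\mu\to0$, and the cycles can be chosen to have frequency $\Omega\to\omega$ and to satisfy, uniformly in $t$ in the norm of $V$,
\[
\Big(w,\frac{\ell\theta}{\sqrt3}\Big)=\sqrt{\frac\mu2}\,\Big[\big(\Re(We^{i\Omega t})\psi,\ \Re(\Theta e^{i\Omega t})\phi\big)+o(1)\Big],\qquad0<|W|\le C\sqrt z\,|\Theta| .
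\]
Here $C$ is independent of $z$ and $z_1$.
\end{theorem}

Thus an open set of finite-energy data settles into a periodic motion, which is mostly torsional when $z$ is small. The theorem has two consequences.

\begin{theorem}[Flutter is generic]\label{t:gen}
For every $\mu_0>0$ there is an open dense subset of $\mathcal S$ with the following property. Each structure in it has a stable limit cycle for a non-empty open set of values of $(\mu,\zeta,\beta,\Upsilon,\U)$ satisfying $\mu,\zeta,\beta|\U|<\mu_0$.
\end{theorem}

\begin{theorem}[The speed $\U_*$ is sharp]\label{t:sharp}
For every $\varsigma\in(0,\frac12)$ there is a non-empty open set of parameters $(\p,\mu,\zeta,\beta,\Upsilon)$, satisfying \eqref{cvx} and $\beta^2\Upsilon^2<4\mu\zeta$, for which:
\begin{itemize}
\item if $|\U|<\U_*$, every solution decays exponentially;
\item if $(1+\varsigma)\,\U_*\le|\U|\le\U_*/\varsigma$, there is a stable limit cycle, while the rest state remains the only equilibrium and is exponentially stable.
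\end{itemize}
\end{theorem}

The cycles of Theorem \ref{t:sharp} are hidden attractors in the sense of \cite{LK}: no solution starting near an equilibrium approaches them. The attractor theorem of \cite{FW} assumes $S>0$ and, for given $\mu,\zeta$ and structure, that $\beta$ is small. System \eqref{sys} involves $\beta$ only through $\beta\U$ and $\beta\Upsilon$, so this assumption is compatible with \eqref{range}. The attractor of \cite{FW} then contains a stable limit cycle.

\subsection{Central challenges and contributions}
\begin{itemize}
\item The wind transfers energy in one direction only: torsion drives vertical motion. The cables close the loop at finite amplitude, without producing energy themselves. A similar combination of a stable non-normal linear part and a conservative nonlinearity underlies subcritical transition in shear flows \cite{TTRD}.
\item The resonant modes do not span an invariant subspace. All other modes are damped at a rate $O(\mu)$, whereas the sag of the cables couples them at the much larger rate $O(\sqrt\mu)$, through an operator that is not compact on $Y$. Lemma \ref{l:key} overcomes this. It uses the symmetry of the coupling, which makes the total action of a block of harmonics change only through the ends of the block, and it places those ends in spectral gaps.
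\item Several ingredients are classical. Amplitude equations at an internal resonance are standard \cite{NM}, the separation of near-resonant harmonics goes back to Craig and Wayne \cite{CW}, and our bound on the essential spectrum is a linear form of quasi-stability \cite{CL}.
\end{itemize}

\begin{remark}[Scope]
The existence results are perturbative. The damping is light and comparable to the frequency mismatch, and the modes used in Theorem \ref{t:gen} may be high. We make no claim for $\zeta=0$, or for the specific data of the Tacoma Narrows Bridge.
\end{remark}

\section{Modal analysis}\label{s:modal}

\subsection{Linear analysis: proof of Proposition \ref{p:lin}}
The linearization at rest is triangular:
\[
\vartheta_{tt}+\hat\zeta\vartheta_t+L_\theta\vartheta=0,\qquad w_{tt}+\mu w_t+L_ww=-\hat\gamma\vartheta_t-\hat\eta\vartheta .
\]
Since $L>0$, the first equation decays exponentially, and so does the second by variation of constants. As $\|N(u)\|=O(\|u\|_V^2)$, the principle of linearized stability applies.\qed

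\subsection{Nonlinear analysis: the amplitude equations}
Choose the sign of $\phi$ so that $\alpha\,\U>0$. In Section \ref{s:ex} the bifurcation equation will be identified with the equation for rotating solutions of
\begin{equation}\label{amp}
\dot W=(-1+i\Delta)W+\sqrt z\,(2i\chi-\alpha\Gamma)\Theta+i\partial_{\overline W}\mathcal H,\qquad
\dot\Theta=-z\Theta+i\partial_{\overline\Theta}\mathcal H .
\end{equation}
We regard \eqref{amp} as a vector field $\mathcal X$ on $\mathcal K$. Note that $\partial_\tau$ acts on $\mathcal K$ as multiplication of $(W,\Theta)$ by $i$.

\begin{lemma}\label{l:ode}
Let $K\ne0$ and $1<\chi_1<\chi_2$. There are $J,z_0,\Gamma_0$ as in Theorem \ref{t:main} such that the following holds for $\Delta\in J$, $0<z\le z_0$, $|\Gamma|\le\Gamma_0$ and $\chi\in[\chi_1,\chi_2]$. There exist $\bar v_0=(W,\Theta)$, with $0<|W|\le C\sqrt z\,\Theta$, and $\bar\Omega_1\in\R$ such that $\mathcal X(\bar v_0)=\bar\Omega_1\bar v_0'$. The map
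\[
\mathsf J=\mathcal X'(\bar v_0)-\bar\Omega_1\partial_\tau
\]
vanishes on $\bar v_0'$, and the map it induces on $\mathcal K/\R\bar v_0'$ has its spectrum in $\{\Re\lambda<0\}$.
\end{lemma}

\begin{proof}
We remove the rotational symmetry by setting $q=|\Theta|^2$ and $W/\Theta=\sqrt z\,(R_1+iR_2)$. Put $A=A_{22}-A_{12}$ and $\sigma=\Delta-Aq$. By \eqref{H},
\begin{equation}\label{red}
\begin{aligned}
\dot R_1&=-R_1-\sigma R_2-\alpha\Gamma+O(z),\\
\dot R_2&=-R_2+(\sigma+Kq)R_1+2\chi+O(z),\\
\dot q&=-2zq\,(1+KqR_1R_2),
\end{aligned}
\end{equation}
where each $O(z)$ term is $z$ times a polynomial in $(R_1,R_2,q)$. It suffices to find an equilibrium with $q>0$ and $R_2\ne0$ whose Jacobian has its spectrum in the open left half-plane.

\emph{Reduction to a scalar equation.} Take $z=\Gamma=0$ in the first two equations and put $d=K\sigma q$. Their matrix has trace $-2$ and determinant $1+\sigma^2+d$, so it is stable if $d>0$. Their equilibrium is $R_2=2\chi/(1+\sigma^2+d)$, $R_1=-\sigma R_2$. Substituting it in the third equation gives
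\[
\dot q=2zq\,\big(4\chi^2F(q)-1\big),\qquad F(q)=\frac{d}{(1+\sigma^2+d)^2}.
\]
Suppose that
\begin{equation}\label{cross}
q>0,\qquad d>0,\qquad4\chi^2F(q)=1,\qquad F'(q)<0 .
\end{equation}
After the third equation of \eqref{red} is divided by $z$, the implicit function theorem continues this equilibrium to small $z,\Gamma$ and nearby $\Delta,\chi$. Two eigenvalues of the Jacobian stay close to those of the stable $2\times2$ block. By the Schur formula for the determinant, the third is $z\big(8\chi^2qF'(q)+o(1)\big)$, which is negative for $z>0$. By compactness, it remains to choose $J$ so that \eqref{cross} is solvable for every $(\Delta,\chi)\in J\times[\chi_1,\chi_2]$.

\emph{Solution of \eqref{cross}.} Let $\sigma$ be small, with $K\sigma>0$. The equation $(1+\sigma^2+d)^2=4\chi^2d$ has the roots
\[
d_\pm=\big(\chi\pm\sqrt{\chi^2-1-\sigma^2}\big)^2,\qquad d_-<1+\sigma^2<d_+ .
\]
They stay away from $0$ and from $1+\sigma^2$, uniformly in $\chi\in[\chi_1,\chi_2]$. For either root, the choice $q=d_\pm/(K\sigma)$, $\Delta=\sigma+Aq$ satisfies the first three conditions in \eqref{cross}. Differentiating at fixed $\Delta$ gives
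\[
(1+\sigma^2+d)\frac{F'(q)}{F(q)}=(1+\sigma^2-d)\Big(\frac1q-\frac A\sigma\Big)+4A\sigma .
\]
If $A=0$, choose $d_+$. Then $F'(q)<0$ and $\Delta=\sigma$, so any compact interval of small numbers with the sign of $K$ serves as $J$.

If $A\ne0$, the term $A/\sigma$ dominates. Choose $d_-$ if $AK>0$ and $d_+$ if $AK<0$. Then $F'(q)<0$ for $0<|\sigma|\le\sigma_0$, with $\sigma_0$ independent of $\chi$. The function $\Delta=\sigma+Ad_\pm/(K\sigma)$ is continuous in $\sigma$, is bounded in $\chi$ at $|\sigma|=\sigma_0$, and tends to $\operatorname{sgn}(A)\infty$ as $\sigma\to0$. Any compact interval of sufficiently large numbers with the sign of $A$ therefore serves as $J$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\subsection{A Lyapunov function: proof of Theorem \ref{t:low}}
By \eqref{hess}, for $\varphi=(\varphi_1,\varphi_2)\in V$,
\[
\mathcal V''(u)[\varphi,\varphi]\ge(1-P-2c_*)\|\varphi_1\|_2^2+\hat\epsilon\|\varphi_2\|_2^2+(\hat\kappa-6c_*)\|\varphi_2\|_1^2 .
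\]
Expansion in the $e_n$ shows that the sum of the last two terms dominates both $\omega_*^2\|\varphi_2\|_0^2$ and $c_0\|\varphi_2\|_2^2$. Also $\partial_\vartheta\mathcal V(w,0)=0$, by evenness. Therefore
\begin{equation}\label{coer}
\big(\nabla\mathcal V(u),u\big)\ge\mathcal V(u)\ge c_0\|u\|_V^2,\qquad
2\mathcal V(u)\ge\omega_*^2\|\vartheta\|_0^2,\qquad
\big(\partial_\vartheta\mathcal V(u),\vartheta\big)_0\ge\omega_*^2\|\vartheta\|_0^2 .
\end{equation}
At an equilibrium $\partial_\vartheta\mathcal V=0$, so $\vartheta=0$. Then $\nabla\mathcal V(u)=0$, so $u=0$.

The condition $|\U|<\U_*$ is equivalent to $\hat\gamma^2+\hat\eta^2/\omega_*^2<4\mu\hat\zeta$. We can thus choose $\mu'\in(0,\mu)$ and $\nu$ such that
\[
\frac{\hat\eta^2}{4\mu'\omega_*^2}<\nu<\hat\zeta-\frac{\hat\gamma^2}{4\mu'} .
\]
The energy identity and Young's inequality give
\[
\dot{\mathcal E}\le-(\mu-\mu')\|w_t\|_0^2-\hat\zeta\|\vartheta_t\|_0^2+\frac1{4\mu'}\Big(\hat\gamma^2\|\vartheta_t\|_0^2+\hat\eta^2\|\vartheta\|_0^2+\hat\gamma\hat\eta\frac d{dt}\|\vartheta\|_0^2\Big).
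\]
Testing the second equation with $\vartheta$ and using \eqref{coer} gives
\[
\frac d{dt}\Big[(\vartheta_t,\vartheta)_0+\frac{\hat\zeta}2\|\vartheta\|_0^2\Big]\le\|\vartheta_t\|_0^2-\omega_*^2\|\vartheta\|_0^2 .
\]
Hence the functional
\[
\mathcal E_1=\mathcal E+\nu(\vartheta_t,\vartheta)_0+\Big(\frac{\nu\hat\zeta}2-\frac{\hat\gamma\hat\eta}{4\mu'}\Big)\|\vartheta\|_0^2
\]
satisfies $\dot{\mathcal E}_1\le-c_0(\|u_t\|^2+\|\vartheta\|_0^2)$. It is comparable to $\mathcal E$, by \eqref{coer} and
\[
\omega_*^2+\nu(\hat\zeta-\nu)>\omega_*^2+\frac{\hat\gamma^2\hat\eta^2}{16\mu'^2\omega_*^2}\ge\frac{|\hat\gamma\hat\eta|}{2\mu'} .
\]
Finally, \eqref{coer} gives $\frac d{dt}(u_t,u)\le-\frac12\mathcal V(u)+C(\|u_t\|^2+\|\vartheta\|_0^2)$. For small $\nu'>0$, the functional $\mathcal E_2=\mathcal E_1+\nu'(u_t,u)$ is comparable to $\mathcal E$ and obeys $\dot{\mathcal E}_2\le-c_0\mathcal E_2$.\qed

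\subsection{A uniform estimate for the linearized problem}\label{s:key}
Take $J,z_0,\Gamma_0$ from Lemma \ref{l:ode}. By compactness, it suffices to prove Theorem \ref{t:main} far enough along an arbitrary sequence of parameters for which $\p\to\p_0$, the sign of $\U$ is fixed, and $(\Delta,z,\Gamma,\chi)$ converges within the ranges \eqref{range}. We fix such a sequence, omit its index, and pass to subsequences when convenient. Constants are uniform along the sequence.

Since $0\notin J$, we have
\[
\rho:=\sqrt{\mu/2}\longrightarrow0 .
\]
The matrices $D_1=\rho^{-2}D$ and $B_1=\rho^{-2}B$ converge. Since $z\ge z_1$ and $|\Gamma|<1$, they satisfy $\Re(D_1y,y)\ge c_0\|y\|^2$. The objects $L,N,\psi,\phi,\mathcal K$ now refer to $\p$, and they converge to those of $\p_0$. Let $\PP$ be the $L^2$-orthogonal projection onto $\mathcal K$ or its complexification, and let $\PP^\perp=1-\PP$.

For $y=\sum y_ne^{in\tau}$ and $s\in\{0,1\}$, put $\langle n\rangle=1+|n|$ and
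\[
[y_n]=\|y_n\|_V+\langle n\rangle\|y_n\|,\qquad
\|y\|_{X_s}^2=\sum\langle n\rangle^{2s}[y_n]^2,\qquad
\|f\|_{Z_s}^2=\sum\langle n\rangle^{2s}\|f_n\|^2 .
\]
Let $\mathcal Q(\tau)=\sum_{|n|\le2}\mathcal Q_ne^{in\tau}$ take values in the real symmetric operators $V\to H$, with $\|\mathcal Q_n\|\le C\rho$. For $\Omega\to\omega$, $0\le\Re\lambda\le1$ and $|\Im\lambda|\le\Omega/2$, set
\[
\mathcal T_\lambda=(\Omega\partial_\tau+\lambda)^2+L+\mathcal Q(\tau)+\rho^2\big(D_1(\Omega\partial_\tau+\lambda)+B_1\big).
\]

By \eqref{weyl}, there are $O(\sqrt T)$ frequencies below $T$. So, for a fixed large $M\ge7$, we can choose integers $n_i\in[2^iM,\frac32 2^iM]$, $i\ge0$, such that $n_i\Omega$ has distance at least $3\Omega+1$ from all frequencies. We call the numbers $\pm n_i$ \emph{cuts}. We denote by $y^{\rm lo}$ the part of $y$ with $|n|<n_0$, and by $f^{\rm hi}$ the part of $f$ with $|n|\ge5$.

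\begin{lemma}\label{l:key}
Let $M$ be large enough, $y\in X_s$ and $f=\mathcal T_\lambda y\in Z_s$. For small $\rho$,
\begin{equation}\label{est1}
\|y\|_{X_s}\le C\big(\rho^{-2}\|f^{\rm hi}\|_{Z_s}+\|y^{\rm lo}\|_{X_s}\big).
\end{equation}
If moreover $\lambda\to0$ and $\PP y=0$, then
\begin{equation}\label{est2}
\|y\|_{X_s}\le C\big(\rho^{-2}\|f^{\rm hi}\|_{Z_s}+\|\PP^\perp f\|_{Z_s}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_n=\lambda+in\Omega$ and $\varpi_n=\Im\lambda_n$. The $n$th harmonic satisfies
\begin{equation}\label{harm}
(L+\lambda_n^2)y_n+\sum_{|m-n|\le2}\mathcal Q_{n-m}y_m+\rho^2(\lambda_nD_1+B_1)y_n=f_n .
\end{equation}
Thus $\|(L+\lambda_n^2)y_n\|\le Cr_n$, where $r_n=\|f_n\|+\rho\sum_{|m-n|\le2}[y_m]$. Taking the real part of the product with $y_n$ gives
\begin{equation}\label{re}
[y_n]\le C\big(\langle n\rangle\|y_n\|+r_n\big).
\end{equation}
For $\nu>0$ we have $|\nu^2+\lambda_n^2|\ge|\nu-\varpi_n|\,|\nu+\varpi_n|$. Hence, if $E$ is a spectral projection of $L$ whose frequencies stay at distance at least $c_0$ from $|\varpi_n|$, then
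\begin{equation}\label{nr}
[Ey_n]\le C\Big(\|Ef_n\|+\rho\sum_{|m-n|\le2}[y_m]\Big)\le Cr_n .
\end{equation}
This holds with $E=1$ whenever $n$ is within distance $2$ of a cut.

Let $\mathcal B$ be one of the blocks $\{|n|<n_0\}$ or $\{n_i\le\pm n<n_{i+1}\}$. Take the imaginary part of the product of \eqref{harm} with $y_n$ and sum over $\mathcal B$. By the symmetry of $\mathcal Q$, the terms with both $n,m\in\mathcal B$ have a real sum. We obtain
\begin{equation}\label{flux}
\sum_{n\in\mathcal B}\Big[2\varpi_n\Re\lambda\,\|y_n\|^2+\rho^2\Im\big((\lambda_nD_1+B_1)y_n,y_n\big)\Big]=\Im\sum_{n\in\mathcal B}(f_n,y_n)+\Phi_{\mathcal B},
\end{equation}
where
\[
\Phi_{\mathcal B}=-\Im\sum_{n\in\mathcal B,\ m\notin\mathcal B}(\mathcal Q_{n-m}y_m,y_n).
\]
All indices in $\Phi_{\mathcal B}$ lie in the set $\partial\mathcal B$ of integers within distance $2$ of the two cuts bounding $\mathcal B$. So \eqref{nr} yields
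\begin{equation}\label{fluxb}
|\Phi_{\mathcal B}|\le C\rho\sum_{n\in\partial\mathcal B}\langle n\rangle^{-1}r_n^2 .
\end{equation}

If $M$ is large and $|n|\ge n_0$, the $n$th term on the left of \eqref{flux}, multiplied by $\operatorname{sgn}n$, is at least $c_0\rho^2|n|\|y_n\|^2$. Multiply the identity for $\{n_i\le\pm n<n_{i+1}\}$ by $\pm n_i^{2s+1}$ and sum over all these blocks. This gives
\[
\rho^2\sum_{|n|\ge n_0}\langle n\rangle^{2s+2}\|y_n\|^2\le C\Big(\|f^{\rm hi}\|_{Z_s}\|y\|_{X_s}+\rho\|f^{\rm hi}\|_{Z_s}^2+\rho^3\|y\|_{X_s}^2\Big).
\]
Divide by $\rho^2$, use \eqref{re}, and absorb the terms in $\|y\|_{X_s}$. This proves \eqref{est1}.

Now let $\lambda\to0$ and $\PP y=0$. By (N1), no $\nu_m$ belongs to $\omega\Z$. Since $n_0$ is bounded, \eqref{nr} applies to all $|n|<n_0$. For $n\ne\pm1$ we take $E=1$, and for $n=\pm1$ we take the projection that removes $(\psi,0)$ and $(0,\phi)$. Hence $\|y^{\rm lo}\|_{X_s}\le C(\|\PP^\perp f\|_{Z_s}+\rho\|y\|_{X_s})$, and \eqref{est2} follows from \eqref{est1}.
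\end{proof}

We also need that $\PP^\perp\mathcal T_0$ is invertible on $\ker\PP$, with
\begin{equation}\label{inv}
\|(\PP^\perp\mathcal T_0)^{-1}\|_{Z_1\to X_1}\le C\rho^{-2}.
\end{equation}
When $\mathcal Q=0$, the harmonics decouple into Fredholm problems of index zero, which are injective by \eqref{est2}. The same estimate extends the inverse from trigonometric polynomials to $\PP^\perp Z_1$. The general case follows by the method of continuity along $t\mathcal Q$, $0\le t\le1$, because \eqref{est2} is uniform in $t$.

\subsection{Proof of Theorem \ref{t:main}: existence of the cycle}\label{s:ex}
We look for $u(t)=\rho\,v(\Omega t)$, with $v$ real and $2\pi$-periodic and $\Omega=\omega_k^\theta(\p)+\rho^2\Omega_1$. Equation \eqref{abs} becomes
\[
\mathcal F(v):=(\Omega^2\partial_\tau^2+L)v+\rho^2(\Omega D_1\partial_\tau+B_1)v+\rho^{-1}N(\rho v)=0 .
\]
The map $N$ is smooth from $H^1(\R/2\pi\Z;V)\supset X_1$ to $Z_1$, so Taylor's formula can be used in these spaces. Let $v_0=\PP v$ and $\Omega_1$ range over a bounded set.

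\emph{The range equation.} By (N1), $\mathsf G=(L+\Omega^2\partial_\tau^2)^{-1}\PP^\perp$ is uniformly bounded from $Z_1$ to $X_1$ on trigonometric polynomials of degree at most $4$. Define
\[
v_1=-\mathsf GN_2(v_0,v_0),\qquad
v_2=-\mathsf G\big[2N_2(v_0,v_1)+N_3(v_0,v_0,v_0)+(\Omega D_1\partial_\tau+B_1)v_0\big].
\]
Define $v_3$ in the same way, so that it cancels the terms of order $\rho^3$. Each $v_i$ has degree at most $i+1$. The function $v^{\rm ap}=\sum_{i=0}^3\rho^iv_i$ satisfies $\|\PP^\perp\mathcal F(v^{\rm ap})\|_{Z_1}\le C\rho^4$. From now on we take
\[
\mathcal Q=2\rho N_2(v_0,\cdot)+\rho^2\big[2N_2(v_1,\cdot)+3N_3(v_0,v_0,\cdot)\big],
\]
which satisfies the assumptions of Section \ref{s:key}. If $\|\tilde v\|_{X_1}\le C_1\rho^2$, then for small $\rho$
\begin{equation}\label{rem}
\|N'(\rho v^{\rm ap}+\rho\tilde v)-\mathcal Q\|_{X_s\to Z_s}\le C(1+C_1)\rho^3,\qquad s=0,1 .
\end{equation}
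Therefore $\mathcal F(v^{\rm ap}+\tilde v)=\mathcal F(v^{\rm ap})+\mathcal T_0\tilde v+\mathcal N(\tilde v)$, where $\mathcal N(0)=0$ and $\mathcal N$ has Lipschitz constant $O(\rho^3)$ on this ball. By \eqref{inv} and the contraction principle, for a fixed large $C_1$ the equation $\PP^\perp\mathcal F(v^{\rm ap}+\tilde v)=0$ has a unique solution $\tilde v\in\ker\PP$ in the ball. In particular,
\begin{equation}\label{exp}
v=v_0+\rho v_1+O(\rho^2)\quad\text{in }X_1 .
\end{equation}

For fixed $\rho$, this solution is continuous in $(v_0,\Omega_1)$ with values in $C(\R/2\pi\Z;C^1(\overline I)^2)$. Indeed, $X_1$ embeds compactly in that space. Any weak limit of solutions lies in the ball and solves the limiting range equation, so uniqueness identifies it. Consequently $\PP\mathcal F(v)$ is continuous in $(v_0,\Omega_1)$.

\emph{The bifurcation equation.} Since $\PP N_2(v_0,v_0)=0$, formula \eqref{exp} shows that $\rho^{-2}\PP\mathcal F(v)$ converges uniformly to
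\[
\mathcal G(v_0,\Omega_1)=2\omega\big((\Delta-\Omega_1)W,\,-\Omega_1\Theta\big)+\PP\big[\omega D_1v_0'+B_1v_0+N_3(v_0,v_0,v_0)+2N_2(v_0,v_1)\big].
\]
Here all quantities take their limiting values, and we use the coordinates \eqref{v0}. The trilinear form $(N_2(\cdot,\cdot),\cdot)$ is symmetric. Differentiating the definition of $\mathcal H$, we find that the two nonlinear terms together have coordinates $2\omega(\partial_{\overline W}\mathcal H,\partial_{\overline\Theta}\mathcal H)$. By \eqref{scaled}, the term $\PP[\omega D_1v_0'+B_1v_0]$ has coordinates
\[
\big(2i\omega W+2\omega\sqrt z\,(2\chi+i\alpha\Gamma)\Theta,\ \ 2i\omega z\Theta\big).
\]
Comparison with \eqref{amp} gives
\begin{equation}\label{G}
\mathcal G(v_0,\Omega_1)=-2\omega\,\partial_\tau\big(\mathcal X(v_0)-\Omega_1v_0'\big).
\end{equation}

Fix the phase by requiring $\Theta>0$. Then $\mathcal G$ maps an open subset of $\R^4$ to $\R^4$. By Lemma \ref{l:ode}, it has a nondegenerate zero $(\bar v_0,\bar\Omega_1)$. Brouwer degree provides zeros of $\PP\mathcal F(v)$ converging to it. This yields non-constant periodic solutions with the asserted asymptotic form.

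For later use, note that $\dot u\in L^2_{\rm loc}(V)\cap H^1_{\rm loc}(H)$ and $(\partial_t^2+L)\dot u\in L^2_{\rm loc}(H)$. These properties imply $\dot u\in C(V)\cap C^1(H)$ by \cite[Lemma II.4.1]{Te}. The orbit is thus a $C^1$ curve in $Y$.

\subsection{Proof of Theorem \ref{t:main}: stability of the cycle}
Let $T=2\pi/\Omega$, and let $\mathsf M$ be the period map of the variational equation
\begin{equation}\label{var}
\ddot\xi+D\dot\xi+B\xi+L\xi+N'(u(t))\xi=0 .
\end{equation}
We verify the hypotheses of Lemma \ref{l:AW}.

\emph{Step 1: essential spectrum.} Fix a small $\rho$; the constants in this step may depend on it. For small $\nu>0$, the functional
\[
\mathcal E_\xi=\tfrac12\|\dot\xi\|^2+\tfrac12\big((L+N'(u))\xi,\xi\big)+\nu(\dot\xi,\xi)
\]
is comparable to $\|(\xi,\dot\xi)\|_Y^2$. Its derivative contains the term $\frac12(N''(u)[\dot u,\xi],\xi)$, which is at most $C\|\xi\|_V\|\xi\|$. Since the symmetric part of $D$ is positive definite, $\dot{\mathcal E}_\xi\le-c_0\mathcal E_\xi+C\|\xi\|^2$. For large $n$, the solution with data $\mathsf y$ therefore satisfies
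\[
\|\mathsf M^n\mathsf y\|_Y\le\tfrac12\|\mathsf y\|_Y+C\max_{[0,nT]}\|\xi(t)\| .
\]
The map $\mathsf y\mapsto\xi\in C([0,nT];H)$ is compact by the Arzel\`a--Ascoli theorem. By Lemma \ref{l:ess}, outside a disc of radius less than $1$ the spectrum of $\mathsf M$ consists of finitely many eigenvalues of finite multiplicity.

\emph{Step 2: Floquet exponents.} The number $1$ is an eigenvalue, because $\dot u$ solves \eqref{var}. Suppose that, along a subsequence, $\mathsf M$ has another eigenvalue of modulus at least $1$, or that $1$ is not algebraically simple. Write the eigenvalue in question as $e^{\lambda T}$, with $\Re\lambda\ge0$ and $|\Im\lambda|\le\Omega/2$. The norm $(\|\dot\xi\|^2+(L\xi,\xi))^{1/2}$ grows at a rate of at most $C\rho$, so $\Re\lambda\le C\rho$. We may assume that $\lambda\to i\varpi$ and that $n_0$ is constant.

The function $e^{\lambda t}y(\Omega t)$ solves \eqref{var} exactly when $\mathcal M_\lambda y=0$, where
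\[
\mathcal M_\lambda=\mathcal T_\lambda+N'(\rho v)-\mathcal Q .
\]
By \eqref{rem}, $\|\mathcal M_\lambda-\mathcal T_\lambda\|_{X_0\to Z_0}\le C\rho^3$.

\emph{Step 3: the case $\varpi\ne0$.} Take a solution of $\mathcal M_\lambda y=0$ with $\|y\|_{X_0}=1$. Then $f=\mathcal T_\lambda y$ is $O(\rho^3)$, so \eqref{est1} gives $\|y^{\rm lo}\|_{X_0}\ge c_0$. Also $r_n=O(\rho)$ for every $n$.

By \eqref{nr}, the component of $y_n$, $|n|<n_0$, along an eigenvector of $L$ is $O(\rho)$ unless the limiting frequency of that eigenvector is $|\varpi+n\omega|$. This frequency cannot be $\omega$, since $0<|\varpi|\le\omega/2$. By (N1), the relation $\varpi+n\omega=\pm\nu_m$ holds for at most one choice of $n$, $m$ and the sign. Consequently there are an index $\bar n$ and a real unit eigenvector $\mathbf e$ of $L$ such that
\[
y^{\rm lo}=p\,\mathbf e\,e^{i\bar n\tau}+O(\rho),\qquad|p|\ge c_0,\qquad|\varpi_{\bar n}|\ge c_0 .
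\]
The vector $\mathbf e$ is purely vertical or purely torsional, so $(B_1\mathbf e,\mathbf e)=0$. Apply \eqref{flux} to the block $\{|n|<n_0\}$. Its right side is $O(\rho^3)$ by \eqref{fluxb}. Therefore
\[
\varpi_{\bar n}\,|p|^2\big(2\Re\lambda+\rho^2(D_1\mathbf e,\mathbf e)\big)=O\big(\rho\,(\Re\lambda+\rho^2)\big).
\]
This is impossible, because $\Re\lambda\ge0$ and $(D_1\mathbf e,\mathbf e)\ge c_0$.

\emph{Step 4: the case $\varpi=0$.} Since $\mathcal M_0v'=0$, we have
\[
\mathcal M_\lambda v'=\lambda\,\mathsf h,\qquad\mathsf h:=(2\Omega\partial_\tau+\lambda+\rho^2D_1)v' .
\]
There is a pair $(y,p)\ne(0,0)$ in $X_0\times\mathbb C$ such that
\begin{equation}\label{jor}
\mathcal M_\lambda y+p\,\mathsf h=0,\qquad\PP y\perp v_0' .
\end{equation}
If $\lambda\ne0$, write the Floquet eigenfunction as $y+(p/\lambda)v'$. If $\lambda=0$, either a second eigenfunction gives such a pair with $p=0$, or a Jordan chain gives a solution $y(\Omega t)+pt\,v'(\Omega t)$ of \eqref{var}. In both cases the orthogonality is arranged by subtracting a multiple of $v'$.

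Put $\Sigma=\rho^2+|\lambda|$, which tends to $0$, and normalize by $\|y\|_{X_0}+|p|/\Sigma=1$. Write $y=y^0+y^\perp$ with $y^0=\PP y$. Then
\[
f:=\mathcal T_\lambda y^\perp=-\mathcal T_\lambda y^0-p\,\mathsf h+O(\rho^3).
\]
The polynomial $\mathcal T_\lambda y^0$ has degree at most $3$. By \eqref{exp}, $\PP^\perp\mathsf h=O(\rho)$ and $\mathsf h^{\rm hi}=O(\rho^2)$ in $Z_0$. Hence
\[
f^{\rm hi}=O(\rho^3+\rho^2\Sigma),\qquad\PP^\perp f=-2\rho N_2(v_0,y^0)+O(\rho^2+\rho\Sigma).
\]
Now \eqref{est2} gives $\|y^\perp\|_{X_0}\le C(\rho+\Sigma)$. Inserting this in \eqref{harm}, we obtain for $n=0,\pm2$
\[
y^\perp_n=-2\rho\,(L+\lambda_n^2)^{-1}\big(N_2(v_0,y^0)\big)_n+O\big(\rho(\rho+\Sigma)\big).
\]
Up to an error $o(\rho)$, these are the harmonics of $\rho$ times the derivative of the map $v_0\mapsto v_1$ in the direction $y^0$. They are the only harmonics that contribute to $\PP N_2(v_0,y^\perp)$. Applying $\PP$ to \eqref{jor} therefore gives
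\[
\rho^2\,\partial_{v_0}\mathcal G(\bar v_0,\bar\Omega_1)\,y^0+2\omega\lambda\,\partial_\tau y^0+2\omega p\,\bar v_0''=o(\Sigma).
\]
Divide by $\Sigma$ and pass to a subsequence on which $(y^0,\rho^2/\Sigma,\lambda/\Sigma,p/\Sigma)$ converges to $(\bar y,\bar\rho,\bar\lambda,\bar p)$. By \eqref{G}, and since $\partial_\tau$ is invertible on $\mathcal K$,
\[
(\bar\lambda-\bar\rho\,\mathsf J)\bar y+\bar p\,\bar v_0'=0,\qquad\bar y\perp\bar v_0',\qquad\bar\rho\ge0,\quad\Re\bar\lambda\ge0,\quad\bar\rho+|\bar\lambda|=1 .
\]
By Lemma \ref{l:ode}, the map $\bar\lambda-\bar\rho\,\mathsf J$ is invertible modulo $\bar v_0'$. So $\bar y=0$, and then $\bar p=0$. Since $y^\perp\to0$, this contradicts the normalization.

Thus, for small $\rho$, the eigenvalue $1$ is algebraically simple and the rest of the spectrum of $\mathsf M$ lies in a disc of radius less than $1$. Lemma \ref{l:AW} completes the proof of Theorem \ref{t:main}.\qed

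\subsection{Nondegenerate resonances: proofs of Theorems \ref{t:gen} and \ref{t:sharp}}\label{s:gen}
Put $\varkappa=\kappa/\epsilon$. Given $(P,\varkappa,a,b,c)$, $S\ge0$ and a positive function $\hat\epsilon(t)$, let $\p(t)$ be the structure with stiffnesses $\hat\epsilon(t)$ and $\hat\kappa=\varkappa\hat\epsilon(t)$ and with cable constants $(a,tb,tc)$. The value $t=0$ corresponds to the deck without cables.

\begin{lemma}\label{l:gen}
For almost every $(P,\varkappa,a,b,c)\in(0,1)\times(0,\infty)^4$, the following holds for all $S\ge0$ and all odd $j,k$. Suppose that $\hat\epsilon(t)$ is analytic on $[0,t_0]$, and that the frequencies $\omega_j^w$ and $\omega_k^\theta$ of $\p(t)$ are simple and equal for all $t\in[0,t_0]$. Then $\p(t)$ is nondegenerate for all but countably many $t$.
\end{lemma}

\begin{proof}
The operators $L_w,L_\theta$ form analytic self-adjoint families in $t$, with a fixed domain and compact resolvent. Their eigenvalues and eigenfunctions can therefore be arranged in analytic branches \cite[Theorem VII.3.9]{Ka}. It suffices to show that none of the countably many conditions in (N1)--(N3) fails identically in $t$.

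\emph{Condition (N1).} At $t=0$ the eigenfunctions are the $e_n$, and
\[
\frac{\omega_n^w}\omega=\frac nj\sqrt{\frac{n^2-P}{j^2-P}},\qquad
\frac{\omega_n^\theta}\omega=\frac nk\sqrt{\frac{n^2+\varkappa}{k^2+\varkappa}} .
\]
Consider the constant $1$, the first of these functions for $n\ne j$, and the second for $n\ne k$. They are linearly independent as functions of $(P,\varkappa)$, because the square roots have distinct branch points. So (N1) holds at $t=0$ for almost every $(P,\varkappa)$.

\emph{Condition (N2).} If $j=k$, then $\alpha(0)=1$. If $j\ne k$, first-order perturbation theory gives
\[
\alpha'(0)=(Qe_j,e_k)_0\Big[\frac2{\omega^2-(\omega_k^w)^2}+\frac6{\omega^2-(\omega_j^\theta)^2}\Big],
\]
where $Q$ corresponds to $(a,b,c)$ and the frequencies are those at $t=0$. The variation of $\hat\epsilon$ is diagonal in the basis $e_n$ and does not contribute. The bracket vanishes only if $(\omega_j^\theta/\omega)^2+3(\omega_k^w/\omega)^2=4$, which excludes a null set of $(P,\varkappa)$.

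The factor $(Qe_j,e_k)_0$ is analytic in $(a,b,c)\in\R^3$. For $b=1$ and $c=0$ it equals $a^2(\xi_0^{-3},e_j)_0(\xi_0^{-3},e_k)_0$, by \eqref{Q}. This is non-zero for small $a>0$, because $j$ and $k$ are odd. Hence the factor is non-zero almost everywhere.

\emph{Condition (N3).} By (N1), $L-4\omega^2$ is invertible at $t=0$. Its inverse, and hence $K(t)$, is meromorphic in $t$ by the analytic Fredholm theorem. By \eqref{K},
\[
K(t)=\frac{3t}{4\omega}\Pi^{(4)}(0)[e_j,e_j,e_k,e_k]+O(t^2),
\]
where $\Pi$ corresponds to $(a,b,c)$. The fourth derivative is analytic in $(a,b,c)$. At $(0,1,0)$ we have $\Pi(v)=\frac18\|v\|_1^4+\cdots$, so it equals $\|e_j\|_1^2\|e_k\|_1^2+2(e_j,e_k)_1^2>0$. It is therefore non-zero almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
We first show that nondegenerate resonant structures are dense. Given a structure, perturb $(P,\varkappa,a,b,c)$ into the full-measure set of Lemma \ref{l:gen}, and let $\hat\epsilon_0$ be its value of $\hat\epsilon$. Choose odd $j,k\to\infty$ with $j^4/k^4\to\hat\epsilon_0$.

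By \eqref{weyl}, for large $j,k$ the frequencies $\omega_j^w$ and $\omega_k^\theta$ are simple for all $t\in[0,1]$ and $\hat\epsilon\in[\hat\epsilon_0/2,2\hat\epsilon_0]$. They are therefore analytic in $(t,\hat\epsilon)$. Moreover,
\[
\partial_{\hat\epsilon}(\omega_k^\theta)^2=\|\phi\|_2^2+\varkappa\|\phi\|_1^2>0 .
\]
So the equation $\omega_j^w=\omega_k^\theta$ has a unique solution $\hat\epsilon(t)=j^4/k^4+O(k^{-2})$, which is analytic on $[0,1]$. Lemma \ref{l:gen}, with $t$ close to $1$, gives nondegenerate resonant structures arbitrarily close to the given one.

Let $\p_0$ be such a structure, and apply Theorem \ref{t:main} with any admissible $\chi_1,\chi_2,z_1$. Consider the structures in an open neighborhood $\mathcal O$ for which $\omega_j^w-\omega_k^\theta$ has the sign of $J$. They form an open set, and $\p_0$ lies in its closure because $\omega_k^\theta$ is strictly monotone in $\hat\epsilon$. For each of them we choose in turn $\mu$, $\zeta$, $(\beta,\Upsilon)$ and $\U$ so that the conditions \eqref{range} hold strictly. If $\mathcal O$ is small, then $\mu,\zeta,\beta|\U|<\mu_0$. The union of these open sets over all $\p_0$ is open and dense.
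\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Take $j=k=1$ and $(P,\varkappa,a,b,c)$ as in Lemma \ref{l:gen}. For small $t$, the implicit function theorem gives an analytic $\hat\epsilon(t)$ for which $\omega_1^w=\omega_1^\theta$, with $\hat\epsilon(0)(1+\varkappa)=1-P$. As $t\to0$,
\[
|\alpha|\to1,\qquad c_*\to0,\qquad\omega^2\to1-P,\qquad\omega_*^2\to1-P .
\]
In particular, \eqref{cvx} holds for small $t$. Choose a small $t>0$ for which $\p_0=\p(t)$ is nondegenerate. For $\p$ near $\p_0$ and small $|\Gamma|$, the ratio
\[
\frac{\U_*}{\U_c}=\frac{|\alpha|\,\omega_*}{\omega}\sqrt{1-\Gamma^2/4}
\]
is as close to $1$ as we wish. Apply Theorem \ref{t:main} with $\chi_1=1+\varsigma/2$ and $\chi_2=2/\varsigma$. As in the previous proof, the first four conditions in \eqref{range} hold on a non-empty open set of parameters. The conclusions follow from Theorem \ref{t:main}, Theorem \ref{t:low} and Proposition \ref{p:lin}.
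\end{proof}

\section{Appendix: periodic orbits of dynamical systems}

The two facts below are classical; the second is the Andronov--Witt theorem. We include proofs in a form that does not require $S_t\mathsf y$ to be differentiable in $t$ for general data.

\begin{lemma}\label{l:ess}
Let $\mathsf M$ be a bounded operator on a Hilbert space. Suppose that $\|\mathsf M^n\mathsf y\|\le\frac12\|\mathsf y\|+\|\mathsf C\mathsf y\|$ for some $n$ and all $\mathsf y$, where $\mathsf C$ is a compact operator into a Banach space. Then the essential spectral radius of $\mathsf M$ is less than $1$.
\end{lemma}

\begin{proof}
On a closed subspace of finite codimension we have $\|\mathsf C\mathsf y\|\le\frac14\|\mathsf y\|$. So $\mathsf M^n$ is the sum of a finite-rank operator and an operator of norm at most $\frac34$.
\end{proof}

\begin{lemma}\label{l:AW}
Let $\mathsf y(t)$ be a non-constant $T$-periodic orbit of \eqref{abs}, of class $C^1$ in $Y$. Suppose that $1$ is an algebraically simple eigenvalue of $\mathsf M=S_T'(\mathsf y(0))$, and that the rest of the spectrum lies in a disc of radius less than $1$. Then the orbit is a stable limit cycle.
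\end{lemma}

\begin{proof}
For $0\le s\le T$ we have
\[
S_{nT}'(\mathsf y(s))=S_s'(\mathsf y(0))\,\mathsf M^{n-1}\,S_{T-s}'(\mathsf y(s)).
\]
Hence there are uniformly bounded linear functionals $l_s$, and an $n$ independent of $s$, such that
\[
\|S_{nT}'(\mathsf y(s))e-l_s(e)\dot{\mathsf y}(s)\|_Y\le\tfrac14\|e\|_Y .
\]
Taylor's formula then gives
\[
\|S_{nT}(\mathsf y(s)+e)-\mathsf y(s+l_s(e))\|_Y\le\tfrac12\|e\|_Y
\]
for small $e$, uniformly in $s$. So $S_{nT}$ halves the distance to the orbit. Lipschitz dependence on the data for $0\le t\le nT$ covers the intermediate times.
\end{proof}

\end{document}
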